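\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{tikz}

\newcommand{\F}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\hairy}{\mathcal H}
\newcommand{\lplus}{\mathfrak h}
\newcommand{\comm}{{\sf Comm}}
\newcommand{\assoc}{{\sf Assoc}}
\newcommand{\lie}{{\sf Lie}}
\newcommand{\ext}{\bigwedge\nolimits}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\pp}[1]{(\mkern-4.5mu(#1)\mkern-4.5mu)}
\newcommand{\degree}[1]{[\![#1]\!]}
\newcommand{\BO}{\mathsf B_\bullet\cO_V}
\newcommand{\SF}[1]{\mathbb S_{#1}}
\newcommand{\SpF}[1]{\mathbb S_{\langle #1\rangle}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\HD}{HD}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
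\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title{Hairy graph homology, one hair at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Conant, Kassabov and Vogtmann: for the operads $\comm$, $\assoc$ and $\lie$ the trees attached to the core of a hairy graph have no higher homology, and hairy graph homology in rank one is the dihedral homology of an explicit algebra with involution. One induction on the number of hairs handles all three operads. For $\lie$ the inductive step consists of cutting a word in two, and needs neither the topology of posets nor the Poincar\'e--Birkhoff--Witt theorem. We also give a brief proof of the same authors' description of the image of the trace map, with an explicit stable range.
\end{abstract}
\maketitle

\section{Introduction}

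In \cite{Ko} Kontsevich used graph complexes to pass between Lie algebras of symplectic derivations and the homology of $\Out(F_n)$ and of mapping class groups. His construction makes sense for any cyclic operad $\cO$ \cite{CV}, and it computes the symplectic invariants in Lie algebra homology. To reach the rest of this homology, Conant, Kassabov and Vogtmann \cite{CKV1} allowed the graphs to have hairs labeled by vectors.

A connected hairy graph which is not a tree consists of a core with a rooted tree at each vertex. These rooted trees form a differential graded cyclic operad $\BO$. The theorem of \cite{CKV2} which concerns us, restated below as Theorem~\ref{main}, says that for $\cO=\comm,\assoc$ and $\lie$ the homology of $\BO$ lies in dimension zero, describes that homology, and concludes that graphs with one cycle compute the dihedral homology of its two-legged part. The difficulty lies in the vanishing statement for $\lie$. The proof in \cite{CKV2} resolves the IHX relation by a double complex of forested trees and runs both of its spectral sequences. One of them collapses by a sphericity theorem from \cite{V}, and the other requires proving that a further complex of partitions is spherical. The latter complex is now familiar as a heavy/light tropical moduli space \cite{CMPRS}, but quoting its homotopy type replaces only that last step.

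The simplest approach we know of in the literature is Dotsenko's \cite{D}, which proves the analogous theorem for directed wheels and cyclic homology. He assumes that the derivative of $\cO$ is free as a right $\cO$-module, and applies this to a bar construction with coefficients in that module. For $\lie$ the required freeness is a form of the Poincar\'e--Birkhoff--Witt theorem; see \cite{DT,Kh}. To obtain all of Theorem~\ref{main} in this way one also needs freeness of the higher derivatives.

Our proof requires no freeness theorem. We single out one hair and cut off the largest piece of the tree which contains it and misses the core edges. The possible pieces with two or more hairs form a contractible complex, so that we are left with trees having one hair fewer. What makes this immediate for $\lie$ is that a Lie spider can be combed toward \emph{any} of its legs. We comb toward the chosen hair before cutting and toward a core edge afterward. The cut is then a bijection between bases, with no symmetrization, straightening or lower order terms.

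The ingredients are classical. Lemma~\ref{cone} is the usual contraction of the augmented bar construction of an operad (see \cite[Section 6.5]{LV}), which also underlies \cite{D}, and Lemma~\ref{comb} is the usual basis of multilinear Lie polynomials (see \cite[Section 5.6]{R}); both are proved here in a few lines. Our contribution is the splitting in Proposition~\ref{split} and its use. It is related to the factorization of words behind the Poincar\'e--Birkhoff--Witt basis, but only one cut is ever made. The final passage from trees to graphs follows \cite{CKV2}.

Section~\ref{sec:review} fixes conventions and states the theorem. Section~\ref{sec:pluck} computes the homology of $\BO$, and Section~\ref{sec:rankone} deduces the statements about graphs. Section~\ref{sec:trace}, which is independent of the previous two, treats the image of the trace map.

\section{Review of hairy graphs and statement of the theorem}\label{sec:review}

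We work over a field $\F$ of characteristic $0$. Let $V$ be a finite-dimensional vector space and $\cO=\bigoplus_{s\ge2}\cO\pp s$ a cyclic operad with $\cO\pp2=\F$, spanned by the unit.

\subsection{Hairy graphs}
A \emph{spider} is an element of $\cO$ whose slots, or \emph{legs}, are indexed by a finite set. Composing two spiders along one leg of each is called \emph{mating}. The spiders of $\comm$ have stars as a basis, and those of $\assoc$ have planar stars as a basis. A Lie spider with a chosen output leg is a multilinear Lie polynomial in the other legs.

A \emph{hairy graph} is a finite graph whose leaves are labeled by vectors of $V$ and whose other, \emph{internal}, vertices are at least trivalent and are colored by spiders. It is oriented by ordering the internal vertices and directing the internal edges; a transposition of vertices or a reversal of an edge changes its sign. Hairy graphs, taken multilinearly in labels and colors, span a complex $\hairy_V$ graded by the number of internal vertices. The boundary is the sum over internal non-loop edges of the result of contracting the edge and mating the spiders at its ends. The sign convention of \cite{CKV1} amounts to the following rule:
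\begin{quote}
move the initial vertex of the edge to the front of the ordering and delete it; the merged vertex takes the place of the terminal vertex.
\end{quote}
The boundary preserves the \emph{degree} $\sum_v(|v|-2)$, where $v$ runs over internal vertices and $|v|$ is the valence. We write $H_{k,1}(\hairy_V)$ for the homology of the subcomplex of connected graphs of rank one.

\subsection{Rooted trees}
Let $\ell\geq1$, and let $S$ be a finite set with $\ell+|S|\ge2$. Consider $\cO$-colored trees with a distinguished internal vertex, the \emph{root}, which carries $\ell$ legs numbered $0,\dots,\ell-1$. All other leaves are \emph{hairs}, and they are labeled bijectively by $S$. The root may be bivalent, and the other internal vertices are at least trivalent. We direct edges toward the root and orient a tree by ordering its non-root internal vertices. Graded by the number of these vertices, and with the boundary rule above, the trees span a complex $B_\ell(S)$.

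For $\ell\geq2$ put
\begin{equation}\label{labels}
\BO\pp\ell=\bigoplus_{s\geq 0,\ \ell+s\geq3}B_\ell(\{a_1,\dots,a_s\})\otimes_{\Sym_s}V^{\otimes s}.
\end{equation}
Mating roots along numbered legs makes $\BO$ a differential graded cyclic operad without unit, so $H_0(\BO)$ is a cyclic operad too. In particular $I\cO_V=H_0(\BO\pp2)$ is an associative algebra: the product $ab$ mates leg $1$ of $a$ with leg $0$ of $b$. Exchanging the two legs is an involution $a\mapsto\bar a$ which reverses products. Adjoining a unit gives $A\cO_V=\F\oplus I\cO_V$.

A \emph{core graph} is a graph all of whose vertices are at least bivalent. The \emph{reduced complex} $\overline\hairy_V$ is defined like $\hairy_V$, except that the components which are not trees are core graphs colored by $H_0(\BO)$.

\subsection{Dihedral homology}
For an algebra $I$ with involution, define operators on $I^{\otimes(n+1)}$ by
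\begin{align*}
b(a_0,\dots,a_n)&=\sum_{i=0}^{n-1}(-1)^i(a_0,\dots,a_ia_{i+1},\dots,a_n)+(-1)^n(a_na_0,a_1,\dots,a_{n-1}),\\
t(a_0,\dots,a_n)&=(-1)^n(a_n,a_0,\dots,a_{n-1}),\\
y(a_0,\dots,a_n)&=(-1)^{n(n+1)/2}(\bar a_0,\bar a_n,\dots,\bar a_1),
\end{align*}
with $b=0$ for $n=0$. Let $\HD'_n(I)$ be the homology of $I^{\otimes(n+1)}/(1-t,1+y)$ with respect to $b$; this is also the reduced homology of $\F\oplus I$. Of the two versions of dihedral homology in \cite[Section 5.2]{L}, it is the one called skew. The theorem in \cite{CKV2} is written with the symbol $\HD$, but the sign used in the calculations there is the one given here.

\subsection{The theorem}
We write $v^{(i)}$ for the copy of $v\in V$ in the $i$th factor of $S(V)^{\otimes\ell}$, where $0\le i<\ell$ and $S(V)$ is the symmetric algebra.

\begin{theorem}[{\cite[Sections 5 and 6]{CKV2}}]\label{main}\
\begin{enumerate}
\item For $\cO=\comm,\assoc$ and $\lie$ we have $H_k(\BO)=0$ for $k>0$, and
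\[
H_0(\BO\pp\ell)\cong
\begin{cases}
\F\oplus V&\cO=\comm,\\
\assoc\pp\ell\otimes(\F\oplus V)^{\otimes\ell}&\cO=\assoc,\\
\lie\pp\ell\otimes S(V)^{\otimes\ell}/(v^{(0)}+\dots+v^{(\ell-1)}:v\in V)&\cO=\lie,
\end{cases}
\]
where the hairless summand $\F$ is omitted if $\ell=2$. Let $R=\F\oplus V$ be the algebra with $V^2=0$. Then $A\cO_V$ is, respectively, $R$ with the trivial involution, $R\otimes R$ with the involution exchanging the factors, and $S(V)$ with $\bar v=-v$.
\item For any $\cO$ such that $H_k(\BO)=0$ for $k>0$, there is a quasi-isomorphism $\hairy_V\to\overline\hairy_V$.
\item For any $\cO$ such that $H_k(\BO\pp2)=0$ for $k>0$, we have $H_{n+1,1}(\hairy_V)\cong\HD'_{n}(I\cO_V)$ for all $n\ge0$.
\end{enumerate}
\end{theorem}

\section{Plucking a hair}\label{sec:pluck}

In this section we prove part (1). The functor $-\otimes_{\Sym_s}V^{\otimes s}$ in \eqref{labels} is exact, so it is enough to find the homology of $B_\ell(S)$ together with the action of the permutations of $S$. The case $\ell=1$ does not occur in $\BO$, but it drives the induction.

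\begin{lemma}\label{cone}
If $|T|=1$ then $B_1(T)=\F$, in dimension $0$. If $|T|\geq2$ then $B_1(T)$ is contractible.
\end{lemma}

\begin{proof}
The only tree with one hair is a bivalent root. Suppose $|T|\ge2$. If the root of $Y$ is bivalent, put $hY=0$. Otherwise form $hY$ by inserting a new bivalent root on leg $0$ and putting the old root first in the ordering. In this second case contracting the new edge returns $Y$, and the other contractions change sign, so $\partial hY=Y-h\partial Y$. Every tree with bivalent root is $\pm hY$ for such a $Y$, and since $h^2=0$ the same formula gives $(\partial h+h\partial)hY=hY$. Thus $\partial h+h\partial$ is the identity.
\end{proof}

\subsection{Combs}
For a word $z_1\cdots z_r$, the \emph{comb} $[z_1\cdots z_r]$ is the Lie monomial $[z_1,[z_2,\dots,[z_{r-1},z_r]\dots]]$, with $[z]=z$.

\begin{lemma}\label{comb}
Let $Z$ be a finite set and $z$ any element of $Z$. The combs which use each letter of $Z$ once and end in $z$ are a basis for the multilinear Lie polynomials in $Z$.
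\end{lemma}

\begin{proof}
By antisymmetry every monomial has the form $\pm[p_1,[p_2,\dots,[p_j,z]\dots]]$ for some monomials $p_i$. The identity $[[p,q],u]=[p,[q,u]]-[q,[p,u]]$ reduces the $p_i$ to letters, so the combs span. They are independent because, when $[z_1\cdots z_{r-1}z]$ is expanded in the free associative algebra, the only term ending in $z$ is $z_1\cdots z_{r-1}z$.
\end{proof}

At the root of a Lie tree we take leg $0$ as the output, and we write $x_i$ for the letter at leg $i\geq1$.

\subsection{Grafting}
Let $\ell\geq2$. Each unnumbered leg of the root carries a \emph{branch}, which is either a single hair or a colored subtree. For each of our operads we specify \emph{sites} on the root at which a new leg may sprout.
\begin{itemize}
\item For $\comm$, a tree with no branches has one site, the center of its star. Other trees have none.
\item For $\assoc$, the numbered legs divide the root into $\ell$ \emph{corners}, where corner $i$ follows leg $i$ in the cyclic order. The sites are the corners which contain no branch.
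\item For $\lie$, the sites are the legs $1,\dots,\ell-1$. Sprouting a leg $z$ at site $i$ means substituting $[x_i,z]$ for $x_i$.
\end{itemize}
Let $N_\ell(S)$ be the complex of trees in $B_\ell(S)$ with a chosen site. For $\comm$ it is $B_\ell(S)$ if $S$ is empty and $0$ otherwise. For $\lie$ it is the sum of $\ell-1$ copies of $B_\ell(S)$. For $\assoc$ it is the direct sum over $i$ of the span of the trees whose corner $i$ is empty; note that contracting an edge neither empties nor fills a corner. So in every case
\begin{equation}\label{summand}
\text{$N_\ell(S)$ is a direct sum of direct summands of the complex $B_\ell(S)$.}
\end{equation}

To \emph{graft} $Y\in B_1(T)$ onto $X\in N_\ell(S\setminus T)$, sprout a leg at the chosen site, mate it with leg $0$ of the root of $Y$, and list the non-root vertices of $X$ before those of $Y$. The two roots become one, so the internal edges of the result are exactly those of $X$ and those of $Y$. Contracting any of them commutes with sprouting and mating, and the sign rule gives an edge of $Y$ the extra factor $(-1)^{\dim X}$. Thus grafting is a chain map $N_\ell(S\setminus T)\otimes B_1(T)\to B_\ell(S)$.

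\begin{proposition}\label{split}
For any fixed $a\in S$, grafting is an isomorphism of complexes
\[
\bigoplus_{T:\ a\in T\subseteq S}N_\ell(S\setminus T)\otimes B_1(T)\ \longrightarrow\ B_\ell(S).
\]
\end{proposition}

\begin{proof}
Choose a basis for the space of branches on each set of labels. The branches of a tree carry disjoint nonempty sets of labels, so no symmetry permutes them. As a vector space, $B_\ell(S)$ is therefore a direct sum indexed by the sets $W$ of basis branches whose labels partition $S$, and the summand for $W$ is the space of spiders with legs $\{0,\dots,\ell-1\}\sqcup W$. Grafting does not alter branches, so we may fix $W$ and look only at the roots. Let $w\in W$ be the branch containing $a$. On the left side, $W$ is shared between $X$ and $Y$ in all the ways which give $w$ to $Y$.

For $\comm$ a star is a graft in exactly one way: $Y$ receives every branch. For $\assoc$ a planar star is a graft in exactly one way: $Y$ receives, in order, the branches in the corner containing $w$, and that corner is the site.

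For $\lie$ we apply Lemma~\ref{comb}. As a basis for the roots of $X$ with chosen site $i$, take the combs $[u\,x_i]$ ending in $x_i$. For the roots of $Y$, and for the roots on the right side, take the combs ending in $w$. Substituting $[x_i,[u'w]]$ for $x_i$ shows that grafting is concatenation:
\[
[u\,x_i]\otimes[u'\,w]\ \longmapsto\ [u\,x_i\,u'\,w].
\]
Here the word $u'$ consists of branches only. Since $\ell\geq2$, an ordering of $\{x_1,\dots,x_{\ell-1}\}\sqcup W$ which ends in $w$ has exactly one such factorization: cut it after the last of the letters $x_1,\dots,x_{\ell-1}$ to appear (Figure~\ref{fig:cut}). So grafting is a bijection between bases.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.9]
\draw[thick] (0,0) node[left]{$0$} -- (7,0) node[right]{$w$};
\draw[thick] (1,0)--(1,.7) node[above]{$w_1$};
\draw[thick] (2,0)--(2,.7) node[above]{$x_2$};
\draw[thick] (3,0)--(3,.7) node[above]{$w_2$};
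\draw[thick] (4,0)--(4,.7) node[above]{$x_1$};
\draw[thick] (5,0)--(5,.7) node[above]{$w_3$};
\draw[thick] (6,0)--(6,.7) node[above]{$w_4$};
\draw[dashed] (4.5,-.5)--(4.5,1.3);
\end{tikzpicture}
\caption{The graft of $[w_3w_4w]$ on leg $1$ of $[w_1x_2w_2x_1]$}\label{fig:cut}
\end{figure}

\begin{theorem}\label{vanish}
Let $\cO=\comm,\assoc$ or $\lie$ and $\ell\geq2$. Then $H_k(B_\ell(S))=0$ for $k>0$. A basis of $H_0(B_\ell(S))$ is obtained from the basis of stars, planar stars or combs of $\cO\pp\ell$ by grafting the hairs in $S$ one at a time, in a fixed order, with all possible choices of sites.
\end{theorem}

\begin{proof}
We induct on $|S|$, starting from $B_\ell(\emptyset)=\cO\pp\ell$. By Lemma~\ref{cone}, every summand in Proposition~\ref{split} with $T\neq\{a\}$ is contractible. Hence grafting the single hair $a$ induces an isomorphism
\[
H_*(N_\ell(S\setminus\{a\}))\cong H_*(B_\ell(S)).
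\]
By \eqref{summand} and induction the left side lies in dimension $0$, and it has a basis consisting of the basis elements for $S\setminus\{a\}$ with a chosen site. For $\assoc$ this last point uses that each planar star lies either in the summand where corner $i$ is empty or in the complementary summand.
\end{proof}

It remains to read off the formulas in Theorem~\ref{main}(1). We use one observation: a spider obtained by mating a tripod which carries two hairs with some other spider is zero in $H_0$, being the boundary of the tree in which the two are joined by an edge.

\subsection{$\cO=\comm$ and $\cO=\assoc$}
For $\comm$ the basis consists of the stars with at most one hair. For $\assoc$ it consists of the planar stars with at most one hair in each corner. Relabeling the hairs permutes these bases, so \eqref{labels} gives $\F\oplus V$ and $\assoc\pp\ell\otimes(\F\oplus V)^{\otimes\ell}$. All other stars are zero by the observation. Hence $A\comm_V=R$ with trivial involution. In $A\assoc_V$ the product merges corresponding corners and the involution exchanges the two corners, which gives $R\otimes R$ as stated.

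\subsection{$\cO=\lie$}
Here a basis element is a basis spider of $\lie\pp\ell$ together with a function $S\to\{1,\dots,\ell-1\}$ recording the leg on which each hair sits. The identity $[[u,a],b]-[[u,b],a]=[u,[a,b]]$ and the observation show that the order of the hairs along a leg does not matter in $H_0$. So relabeling simply permutes the functions, and \eqref{labels} gives $\lie\pp\ell\otimes S(V)^{\otimes(\ell-1)}$, with $v^{(i)}$ acting by adding a hair $v$ to leg $i$.

To restore the symmetry, define $v^{(0)}$ on $H_0$ in the same way. All the operators $v^{(i)}$ commute. On a hairless spider $o$ the Jacobi identity gives
\[
v^{(0)}o=[v,o]=-\sum_{i\geq1}o(x_1,\dots,[x_i,v],\dots,x_{\ell-1})=-\sum_{i\ge1}v^{(i)}o.
\]
Adjoining the variables $v^{(0)}$ subject to this relation changes nothing, and yields the stated formula. When $\ell=2$ the product concatenates rows of hairs, so $A\lie_V=S(V)$, and the involution sends $v^{(1)}$ to $v^{(0)}=-v^{(1)}$. This proves Theorem~\ref{main}(1).

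\section{Core graphs and dihedral homology}\label{sec:rankone}

We now let $\cO$ be arbitrary and prove parts (2) and (3).

\subsection{Reduction to the core}
Let $\hairy^r_V$ and $\overline\hairy{}^r_V$ be the subcomplexes spanned by connected graphs of rank $r\geq1$. Repeatedly deleting the univalent vertices of such a hairy graph leaves its core. Direct the other internal edges toward the core, and list the non-core internal vertices first. Then a generator of $\hairy^r_V$ is the same thing as an oriented core graph colored by $\BO$. Contracting a non-core edge contributes to the differential of a color, and contracting a core edge composes two colors. The projection $\BO\to H_0(\BO)$ kills boundaries and respects composition, so applying it to each color defines a chain map $p\colon\hairy^r_V\to\overline\hairy{}^r_V$.

\begin{proposition}\label{core}
If $H_k(\BO)=0$ for $k>0$, then $p$ is a quasi-isomorphism. For $r=1$ it suffices that $H_k(\BO\pp2)=0$ for $k>0$.
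\end{proposition}

\begin{proof}
Filter both complexes by the number of core vertices; in each degree the filtration is finite. Up to a shift, the $c$th filtration quotient of $\hairy_V^r$ is
\[
\bigoplus_G\Big(\mathrm{or}(G)\otimes\bigotimes_{v\in G}\BO\pp{|v|}\Big)_{\Aut(G)}
\]
with the tensor product differential. Here $G$ runs over connected core graphs of rank $r$ with $c$ vertices, and $\mathrm{or}(G)$ is the orientation line. The $c$th quotient of $\overline\hairy{}^r_V$ is the same with $H_0(\BO)$ in place of $\BO$. By the K\"unneth formula and exactness of coinvariants, $p$ is a quasi-isomorphism on each quotient, and the five lemma finishes the proof. If $r=1$ then $G$ is a polygon, so only $\BO\pp2$ appears.
\end{proof}

Both $\hairy_V$ and $\overline\hairy_V$ are free graded commutative algebras on their subcomplexes of connected graphs, and these subcomplexes agree in rank $0$. Since symmetric powers preserve quasi-isomorphisms in characteristic $0$, Theorem~\ref{main}(2) follows.

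\subsection{Polygons}
Theorem~\ref{main}(3) follows from Proposition~\ref{core} and the next statement.

\begin{proposition}
With $I=I\cO_V$, the $(n+1)$-chains of $\overline\hairy{}^1_V$ are $I^{\otimes(n+1)}/(1-t,1+y)$, and the boundary is $b$.
\end{proposition}

\begin{proof}
Associate to $(a_0,\dots,a_n)$ the polygon with vertices colored $a_0,\dots,a_n$, in this order, and with an edge directed from leg $1$ of $a_i$ to leg $0$ of $a_{i+1}$, indices modulo $n+1$. These polygons span, and the relations among them come from the automorphisms of the polygon. A rotation by one step permutes the vertices with sign $(-1)^n$, so it acts as $t$. The reflection fixing vertex $0$ exchanges the two legs at each vertex, reverses $n+1$ edges, and reverses the order of $n$ vertices. Its sign is
\[
(-1)^{n+1+n(n-1)/2}=-(-1)^{n(n+1)/2},
\]
so it acts as $-y$. Finally, for $n\geq1$ the edge leaving vertex $i$ is contracted with sign $(-1)^i$, which gives the $i$th term of $b$. For $n=0$ the only edge is a loop.
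\end{proof}

\begin{example}
We recall how the calculation for $\lie$ in \cite{CKV2} follows. By \cite[Theorem 3.2.5]{L}, the map $(a_0,\dots,a_n)\mapsto a_0\,da_1\cdots da_n$ identifies the reduced cyclic homology of $S(V)$ with polynomial $n$-forms modulo exact forms (and modulo constants, if $n=0$). By Pieri's rule, the forms with coefficients of degree $j\ge1$ contribute the Schur functor $\SF{(j,1^n)}(V)$. On this summand $-y$ acts by $-(-1)^{n(n+1)/2}(-1)^{n(n-1)/2}(-1)^{j+n}=(-1)^{j+1}$. Therefore
\[
H_{n+1,1}(\hairy\lie_V)\cong\bigoplus_{j\text{ odd}}\SF{(j,1^n)}(V).
\]
\end{example}

\section{The trace map in the stable range}\label{sec:trace}

We close with the result of \cite[Section 3]{CKV2}, which is proved there by letting $\dim V$ tend to infinity in an approximate inverse. We use instead the device of labeling edges by unused symplectic pairs, as in \cite{CKV1}; it is already noted in \cite{CKV2} that surjectivity can be obtained from that paper. For a treatment of the subject by Brauer categories see \cite{P}.

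Let $V$ be symplectic of dimension $2n$, and let $\lplus_V$ be the Lie algebra of $V$-labeled spiders with at least three legs. The trace $\Tr\colon\ext\lplus_V\to\hairy_V$ sends a wedge of spiders to a sum over all partial matchings of its legs. Each matched pair becomes a directed edge and contributes the symplectic product of its labels. This is a chain map \cite[Section 4]{CKV1}: both $\partial\Tr$ and $\Tr\partial$ sum over matchings in which one pair, joining two different spiders, has been mated.

Let $V^{\langle s\rangle}\subseteq V^{\otimes s}$ be the common kernel of the contractions of pairs of factors. We use two facts from Weyl's construction of the symplectic representations \cite[Section 17.3]{FH}. First, the tensors obtained by inserting the symplectic element into two positions span a complement to $V^{\langle s\rangle}$, which gives an $\Sym_s\times\SP(V)$-equivariant projection $\pi\colon V^{\otimes s}\to V^{\langle s\rangle}$. Second, for $n\geq s$ we have
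\[
V^{\langle s\rangle}=\bigoplus_{|\lambda|=s}P_\lambda\otimes\SpF\lambda(V),
\]
where $P_\lambda$ is the irreducible $\Sym_s$-module and $\SpF\lambda(V)=\SF\lambda(V)\cap V^{\langle s\rangle}$ is the irreducible $\SP(V)$-module of highest weight $\lambda$. If $L$ is Lagrangian then $0\neq\SF\lambda(L)\subseteq\SpF\lambda(V)$, so the translates of $L^{\otimes s}$ span $V^{\langle s\rangle}$. In particular $V^{\langle s\rangle}$ is spanned by tensor products of pairwise orthogonal vectors.

Applying $\pi$ to the hair labels projects $\hairy_V$ onto a subcomplex $(\hairy_V)_0$. We denote the degree $d$ part of a complex by $\degree d$.

\begin{theorem}
If $n\geq3d$, then $\pi\circ\Tr\colon(\ext\lplus_V)\degree d\to(\hairy_V)_0\degree d$ is an isomorphism of complexes of $\SP(V)$-modules.
\end{theorem}

\begin{proof}
A wedge of $k$ spiders of total degree $d$ has $m=d+2k\leq3d$ legs. For a partial matching $M$ of $\{1,\dots,m\}$, let $\Phi_M$ be contraction along the pairs of $M$, and consider
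\[
F=(\pi\Phi_M)_M\colon V^{\otimes m}\longrightarrow\bigoplus_M V^{\langle m-2|M|\rangle}.
\]
This is $\Sym_m$-equivariant, where a permutation acts on the target with a sign for each matched pair whose order it reverses. Tensoring $F$ over $\Sym_m$ with the space of oriented unions of $k$ spiders, each having at least three legs and with all legs numbered $1,\dots,m$, gives $\pi\circ\Tr$ on $k$-chains. So it suffices to show that $F$ is bijective.

If $u\neq0$, choose $M$ maximal such that $\Phi_Mu\neq0$. Every further contraction kills $\Phi_Mu$, so $\pi\Phi_Mu=\Phi_Mu\ne0$. Thus $F$ is injective.

Now fix $M$, put $s=m-2|M|$, and let $v_1,\dots,v_s$ be pairwise orthogonal. They lie in a symplectic subspace of dimension at most $2s$. Since $s+|M|\leq n$, its orthogonal complement contains $|M|$ mutually orthogonal pairs $p_j,q_j$ with $\langle p_j,q_j\rangle=1$. Let $u$ be the pure tensor with these pairs in the positions matched by $M$ and the $v_i$ in the other positions. Then $\pi\Phi_Mu=v_1\otimes\dots\otimes v_s$, and $\Phi_{M'}u=0$ unless $M'\subseteq M$. By induction on $|M|$, the image of $F$ contains every summand of the target.
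\end{proof}

\begin{corollary}
If $n\geq3d$, the multiplicity of $\SpF\lambda(V)$ in $H_k(\lplus_V)\degree d$ equals that of $\SF\lambda(V)$ in $H_k(\hairy_V)\degree d$.
\end{corollary}

\begin{proof}
Let $K_s$ be the $k$th homology of the complex of degree $d$ hairy graphs whose leaves are numbered $1,\dots,s$ instead of being labeled by vectors. The two spaces are $\bigoplus_sK_s\otimes_{\Sym_s}V^{\langle s\rangle}$ and $\bigoplus_sK_s\otimes_{\Sym_s}V^{\otimes s}$, with $s\leq3d$. Both multiplicities are that of $P_\lambda$ in $K_{|\lambda|}$.
\end{proof}

\end{document}
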